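\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\V}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title[Representations of ordered self-adjoint operator spaces]
{A short proof of the representation theorems for ordered self-adjoint
operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Russell's theorem that every matrix gauge on a
$*$-vector space has the form $x\mapsto\|\pi^{(n)}(x)_+\|$ for a linear map
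$\pi$ into $B(H)$. If a linear functional $f$ supports the gauge at a point $x$
of gauge one, then $a\mapsto\frac12 f(ax+xa)$ is a state on the scalar matrices
which dominates $f$. This follows by expanding one quadratic polynomial, and
the representation is read off from $f$ and this state. The proof uses the
scalar Hahn-Banach theorem once, and needs no unitization, minimax argument or
earlier representation theorem. As applications, we recover the
characterization of normal matrix ordered operator spaces, Russell's
unitization theorem, and the theorems of Choi-Effros and Ruan.
\end{abstract}

\maketitle

\section{Introduction}

Operator systems were characterized abstractly by Choi and Effros \cite{CE} in
terms of their matrix order, and operator spaces by Ruan \cite{Ruan} in terms
of their matrix norms. A self-adjoint subspace of $B(H)$ carries both
structures, and without a unit neither determines the other. Werner
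\cite{Werner} characterized such subspaces by a condition on their positive
functionals; related results are due to Ng \cite{Ng} and Karn \cite{Karn}.

Russell \cite{Russell} found two characterizations which make no reference to
the dual space. The first concerns matrix ordered operator spaces which are
\textit{normal}, meaning that $u\le x\le w$ forces
$\|x\|\le\max(\|u\|,\|w\|)$ at every matrix level.

\begin{theorem}[Russell, \cite{Russell}]\label{thm:normal}
Every normal matrix ordered operator space admits a completely isometric
complete order embedding into $B(H)$ for some Hilbert space $H$.
\end{theorem}

The second characterization is the main theorem of \cite{Russell}, and it
implies the first. It identifies the abstract \textit{matrix gauges}
(Definition \ref{def:gauge}) with the concrete ones, which assign to a
self-adjoint operator $T$ the norm of its positive part $T_+$.

\begin{theorem}[Russell, \cite{Russell}]\label{thm:main}
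For every matrix gauge $\nu$ on a $*$-vector space $\V$, there are a Hilbert
space $H$ and a self-adjoint linear map $\pi:\V\to B(H)$ such that
\[
\nu_n(x)=\|\pi^{(n)}(x)_+\|
\qquad\text{for all } n\in\mathbb N \text{ and } x\in M_n(\V)_h .
\]
If $\nu$ is proper, then $\pi$ is a completely isometric complete order
embedding for the matrix norm and matrix ordering induced by $\nu$.
\end{theorem}

There are two established routes to Theorem \ref{thm:main}. In \cite{Russell},
and in its non-self-adjoint counterpart \cite{Russell17}, the gauge is extended
to $\V\oplus\mathbb C$, the enlarged space is shown to be matrix ordered with an
archimedean unit, and the representation comes from the Choi-Effros theorem.
Alternatively, one can use the method of Effros and Ruan's direct proof of
Ruan's theorem \cite{ER}, which Effros and Winkler \cite{EW} developed for
matrix convex sets and matrix gauges. That method has three steps. The
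Hahn-Banach theorem gives a functional $f\le\nu_n$ on $M_n(\V)_h$. One then
finds a state $p$ on $M_n$ with
\[
f(\alpha^*y\alpha)\le\nu_m(y)\,p(\alpha^*\alpha)
\]
for all $y\in M_m(\V)_h$ and $\alpha\in M_{m,n}$. Finally, a GNS construction
turns $f$ and $p$ into a matrix-valued map. The difficulty lies in the second
step, where $p$ is obtained from a minimax lemma for a cone of affine functions
on the state space of $M_n$. That lemma requires compactness and a further
separation argument. It can be avoided by passing to a matrix cone (see
\cite[Section 2.1]{Kriel}), but this again adjoins a unit.

In this paper, we replace the second step by a formula. If
$f(x)=\nu_n(x)=1$, then one can take
\[
p(a)=\tfrac12 f(ax+xa).
\]
The verification is a single application of the gauge axioms to $x\oplus y$.
No auxiliary cone or gauge has to be constructed, and beyond elementary Hilbert
space theory the only result we quote is the scalar Hahn-Banach theorem. The
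whole proof of Theorem \ref{thm:main} is in Section \ref{sec:gauge}. Theorem
\ref{thm:normal} is deduced in Section \ref{sec:normal}. In Section
\ref{sec:unit}, the two results on which the original proof rests are obtained
as corollaries.

Our contribution is Lemma \ref{lem:state} and its use in this setting; the
theorems themselves are known. The passage from $f$ and $p$ to a representation
follows \cite{ER} and \cite{EW}, and Section \ref{sec:normal} uses Russell's
maximal gauge. The idea of reading off states at a point where a functional
attains its norm, and then perturbing that point, comes from the proofs of the
noncommutative Grothendieck inequality by Kaijser \cite{Kaijser} and Haagerup
\cite{Haagerup}. Closer to the present setting, Pop \cite[Section 5]{Pop} uses
the state $a\mapsto F(av_0)$, where $F$ is a functional on a dual bimodule which
attains its norm at $v_0$. There it serves to produce a normal state, after
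dominating states have been obtained from a separate existence lemma.

\section{Preliminaries}

In this section, we fix notation and state the definitions from \cite{Russell}
that we need. We write $M_{m,n}$ for the complex $m\times n$ matrices and put
$M_n=M_{n,n}$. Inner products are linear in the first variable.

A \textbf{$*$-vector space} is a complex vector space $\V$ with a conjugate
linear involution. We give $M_n(\V)$ the involution $(x_{ij})^*=(x_{ji}^*)$ and
denote its self-adjoint part by $M_n(\V)_h$. A linear map $\phi$ is
\textbf{self-adjoint} if $\phi(v^*)=\phi(v)^*$, and $\phi^{(n)}$ denotes its
entrywise action on $M_n(\V)$. For $x\in M_n(\V)$, put
\[
\widetilde x=\begin{pmatrix}0&x\\x^*&0\end{pmatrix}\in M_{2n}(\V)_h .
\]

\begin{definition}\label{def:gauge}
A \textbf{matrix gauge} on $\V$ is a sequence $\nu$ of functions
$\nu_n:M_n(\V)_h\to[0,\infty)$ such that, for $x,x'\in M_n(\V)_h$,
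$y\in M_m(\V)_h$ and $\alpha\in M_{n,k}$,
\begin{enumerate}
\item[(G1)] $\nu_n(x+x')\le\nu_n(x)+\nu_n(x')$,
\item[(G2)] $\nu_k(\alpha^*x\alpha)\le\|\alpha\|^2\nu_n(x)$,
\item[(G3)] $\nu_{n+m}(x\oplus y)=\max(\nu_n(x),\nu_m(y))$.
\end{enumerate}
It is \textbf{proper} if $\nu_n(x)=\nu_n(-x)=0$ only for $x=0$. The ordering
and norm \textbf{induced} by $\nu$ are given by
\[
\cC_n^\nu=\{x\in M_n(\V)_h:\nu_n(-x)=0\},\qquad
\|x\|_n^\nu=\max\big(\nu_{2n}(\widetilde x),\nu_{2n}(-\widetilde x)\big).
\]
\end{definition}

Applying (G2) to multiples of $I_n$ shows that $\nu_n(tx)=t\nu_n(x)$ for
$t\ge0$, so each $\nu_n$ is sublinear. Compressing to the diagonal corners
shows that the inequality $\ge$ in (G3) also follows from (G2).

An \textbf{operator space} is a vector space with norms $\|\cdot\|_n$ on its
matrix levels such that $\|x\oplus y\|=\max(\|x\|,\|y\|)$ and
$\|\alpha x\beta\|\le\|\alpha\|\|x\|\|\beta\|$ for scalar matrices
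$\alpha,\beta$. A \textbf{matrix ordering} on $\V$ is a sequence $\cC$ of convex
cones $\cC_n\subseteq M_n(\V)_h$ with $\cC_n\cap-\cC_n=\{0\}$ and
$\alpha^*\cC_n\alpha\subseteq\cC_k$ for $\alpha\in M_{n,k}$. Such a sequence is
closed under direct sums. For self-adjoint $x,y$, we write $x\le y$ if
$y-x\in\cC_n$. A \textbf{matrix ordered operator space} is a $*$-vector space
with both structures, in which $\|x^*\|_n=\|x\|_n$ and each $\cC_n$ is closed.

A linear map $\pi:\V\to B(H)$ is \textbf{completely isometric} if each
$\pi^{(n)}$ is isometric. It is a \textbf{complete order embedding} if it is
self-adjoint and injective, and $\pi^{(n)}(x)\ge0$ exactly when $x\in\cC_n$.

Finally, every bounded operator satisfies $\|T\|=\|\widetilde T\|$. If $T$ is
self-adjoint, then $\|T_+\|$ is the least $t\ge0$ with $T\le tI$, and hence
\begin{equation}\label{eq:concrete}
T\ge0\iff\|(-T)_+\|=0,\qquad\qquad
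\|T\|=\max\big(\|T_+\|,\|(-T)_+\|\big).
\end{equation}

\section{Representations of matrix gauge $*$-vector spaces}\label{sec:gauge}

In this section, we prove Theorem \ref{thm:main}. Let $\nu$ be a matrix gauge
on $\V$, and fix $x\in M_n(\V)_h$ with $\nu_n(x)=1$.

The functional $sx\mapsto s$ on $\mathbb Rx$ is dominated by the sublinear
function $\nu_n$. By the Hahn-Banach theorem, it extends to a real linear
functional $f$ on $M_n(\V)_h$ with
\[
f\le\nu_n\qquad\text{and}\qquad f(x)=1 .
\]
We extend $f$ complex linearly to $M_n(\V)=M_n(\V)_h\oplus iM_n(\V)_h$, so that
$f(z^*)=\overline{f(z)}$.

\begin{lemma}\label{lem:state}
The formula $p(a)=\frac12f(ax+xa)$ defines a state on $M_n$, and
\begin{equation}\label{eq:dom}
f(\alpha^*y\alpha)\le\nu_m(y)\,p(\alpha^*\alpha)
\end{equation}
for all $m\in\mathbb N$, $y\in M_m(\V)_h$ and $\alpha\in M_{m,n}$.
\end{lemma}

\begin{proof}
Suppose first that $\nu_m(y)\le1$. Let $a=\alpha^*\alpha$, and for $t>0$ put
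\[
\gamma=\begin{pmatrix}I_n-ta\\ \sqrt{2t}\,\alpha\end{pmatrix},
\qquad\text{so that}\qquad \gamma^*\gamma=I_n+t^2a^2 .
\]
By (G2) and (G3), the element
\[
\gamma^*(x\oplus y)\gamma=x-t(ax+xa)+2t\,\alpha^*y\alpha+t^2axa
\]
has gauge at most $\|\gamma\|^2=1+t^2\|a\|^2$. Applying $f$ gives
\[
1+2t\big(f(\alpha^*y\alpha)-p(a)\big)+t^2f(axa)\le1+t^2\|a\|^2 .
\]
Subtracting $1$, dividing by $2t$ and letting $t\to0$, we obtain
$f(\alpha^*y\alpha)\le p(\alpha^*\alpha)$.

The case $y=0$ shows that $p$ is positive, and $p(I_n)=f(x)=1$. For general
$y$, apply the inequality just proved to $y/s$ with $s>\nu_m(y)$, and let $s$
decrease to $\nu_m(y)$.
\end{proof}

We now rewrite \eqref{eq:dom} as an inequality between operators.

\begin{proposition}\label{prop:gns}
There are a Hilbert space $H_x$ of dimension at most $n$ and a self-adjoint
linear map $\phi_x:\V\to B(H_x)$ such that $\|\phi_x^{(m)}(y)_+\|\le\nu_m(y)$
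for all $m$ and all $y\in M_m(\V)_h$, with equality for $y=x$.
\end{proposition}

\begin{proof}
On the space $M_{1,n}$ of row vectors, consider the sesquilinear forms
\[
\langle\xi,\eta\rangle=p(\eta^*\xi)\qquad\text{and}\qquad
B_v(\xi,\eta)=f(\eta^*v\xi)\quad(v\in\V).
\]
The first is positive semidefinite. Let $H_x$ be the quotient of $M_{1,n}$ by
its null vectors, and write $[\xi]$ for the class of $\xi$.

If $v=v^*$, then $B_v$ is hermitian, and \eqref{eq:dom} applied to $\pm v$
gives $|B_v(\xi,\xi)|\le c\langle\xi,\xi\rangle$ with
$c=\max(\nu_1(v),\nu_1(-v))$. The Cauchy-Schwarz inequality for the positive
forms $\langle\cdot,\cdot\rangle$ and $c\langle\cdot,\cdot\rangle-B_v$ then
shows that $B_v$ vanishes when either argument is a null vector. By linearity
in $v$, every $B_v$ descends to $H_x$. Hence
\[
\langle\phi_x(v)[\xi],[\eta]\rangle=f(\eta^*v\xi)
\]
defines a self-adjoint linear map $\phi_x:\V\to B(H_x)$.

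Every vector in $H_x^m$ has the form
$[\alpha]=([\alpha_1],\dots,[\alpha_m])$, where $\alpha\in M_{m,n}$ has rows
$\alpha_1,\dots,\alpha_m$. Since $\alpha^*\alpha=\sum_i\alpha_i^*\alpha_i$ and
$\alpha^*y\alpha=\sum_{i,j}\alpha_i^*y_{ij}\alpha_j$, we have
\begin{equation}\label{eq:vector}
\|[\alpha]\|^2=p(\alpha^*\alpha)\qquad\text{and}\qquad
\langle\phi_x^{(m)}(y)[\alpha],[\alpha]\rangle=f(\alpha^*y\alpha).
\end{equation}
Thus \eqref{eq:dom} says that $\phi_x^{(m)}(y)\le\nu_m(y)I$. Finally, $[I_n]$
is a unit vector and $\langle\phi_x^{(n)}(x)[I_n],[I_n]\rangle=f(x)=1$, which
gives equality for $y=x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\pi=\bigoplus_x\phi_x$ act on $H=\bigoplus_xH_x$, where $x$ ranges over
the self-adjoint matrices of gauge one, of all sizes. (If there are none, then
$\nu=0$ and we take $\pi=0$.) For $v=v^*$ we have
$\|\phi_x(v)\|\le\max(\nu_1(v),\nu_1(-v))$ for every $x$, so $\pi$ is a
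self-adjoint linear map into $B(H)$. For $y\in M_m(\V)_h$, Proposition
\ref{prop:gns} gives
\[
\|\pi^{(m)}(y)_+\|=\sup_x\|\phi_x^{(m)}(y)_+\|\le\nu_m(y).
\]
Equality is automatic if $\nu_m(y)=0$, and otherwise it is attained at
$x=y/\nu_m(y)$.

It now follows from \eqref{eq:concrete} that $\pi^{(m)}(y)\ge0$ if and only if
$y\in\cC^\nu_m$, and that
\[
\|\pi^{(m)}(y)\|=\max(\nu_m(y),\nu_m(-y)).
\]
Taking $y=\widetilde z$ gives $\|\pi^{(k)}(z)\|=\|z\|_k^\nu$ for every
$z\in M_k(\V)$. If $\nu$ is proper, this vanishes only for $z=0$, so $\pi$ is
injective.
\end{proof}

\begin{remark}
The formula for $p$ is forced. Suppose that a state $q$ satisfies
\eqref{eq:dom} in place of $p$, and let $b\in M_n$ be self-adjoint. The
polynomial $q((I_n+tb)^2)-f((I_n+tb)x(I_n+tb))$ is nonnegative on $\mathbb R$
and vanishes at $t=0$. Its linear coefficient $2q(b)-f(bx+xb)$ must be zero, so
$q=p$.
\end{remark}

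\section{Representations of normal matrix ordered operator spaces}
\label{sec:normal}

In this section, we deduce Theorem \ref{thm:normal}, using the maximal gauge of
\cite[Section 4]{Russell}. It takes no extra work to allow a constant. For
$\kappa\ge1$, call a matrix ordered operator space \textbf{$\kappa$-normal} if
$u\le x\le w$ in $M_n(\V)_h$ implies $\|x\|_n\le\kappa\max(\|u\|_n,\|w\|_n)$.
Theorem \ref{thm:normal} is the case $\kappa=1$ of the following corollary. The
general case was stated in \cite[Remark 4.14]{Werner} and proved by van Dobben
de Bruyn; see the account in \cite[Section 2]{CKKP}.

\begin{corollary}
Let $\V$ be a $\kappa$-normal matrix ordered operator space. Then there is a
complete order embedding $\pi:\V\to B(H)$ such that, for all $n$ and all
$x\in M_n(\V)$,
\[
\kappa^{-1}\|x\|_n\le\|\pi^{(n)}(x)\|\le\|x\|_n .
\]
\end{corollary}

\begin{proof}
For $x\in M_n(\V)_h$, put
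\[
\nu_n(x)=\inf\{\|z\|_n: z\in M_n(\V)_h,\ z\ge x\}.
\]
The order is preserved by sums, scalar conjugations and direct sums. Hence
(G1), (G2) and the inequality $\le$ in (G3) are inherited from the norms, and
$\nu$ is a matrix gauge. The number $\nu_n(-x)$ is the distance from $x$ to the
closed cone $\cC_n$. Therefore $\cC^\nu=\cC$, and $\nu$ is proper.

Let $x$ be self-adjoint. Clearly $\nu_n(\pm x)\le\|x\|_n$. If $z\ge x$ and
$w\ge-x$, then $-w\le x\le z$, so $\|x\|_n\le\kappa\max(\|z\|_n,\|w\|_n)$.
Taking infima over $z$ and $w$, we find that
\[
\kappa^{-1}\|x\|_n\le\max(\nu_n(x),\nu_n(-x))\le\|x\|_n .
\]
For arbitrary $x\in M_n(\V)$, the matrix $\widetilde x$ is $x\oplus x^*$ times
a permutation matrix, so $\|\widetilde x\|_{2n}=\|x\|_n$. Applying the last
display to $\widetilde x$ gives $\kappa^{-1}\|x\|_n\le\|x\|_n^\nu\le\|x\|_n$.
The map $\pi$ of Theorem \ref{thm:main} therefore has the required properties.
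\end{proof}

\section{Unitizations, operator systems and operator spaces}\label{sec:unit}

We conclude with three applications, none of which was used above. An
\textbf{operator system} is a $*$-vector space $\mathcal S$ with a matrix
ordering $\cC$ and an archimedean matrix order unit $e$. The last condition
means that $e\in\cC_1$, that
\[
\nu_n^e(x)=\inf\{t>0:x\le tI_n\otimes e\}
\]
is finite for each $x\in M_n(\mathcal S)_h$, and that $\nu_n^e(x)=0$ only if
$x\le0$.

The first application is the unitization theorem, from which the extension and
duality theorems of \cite{Russell} are derived there. Let $\nu$ be a proper
matrix gauge on $\V$, and put $\widehat\V=\V\oplus\mathbb C$ and $e=(0,1)$. For
$(A,X)\in M_n(\V)_h\oplus(M_n)_h$, write $X_t=tI_n-X$ and define
\[
\widehat\nu_n(A,X)=\inf\{t>0: X_t\text{ is positive definite and }
\nu_n(X_t^{-1/2}AX_t^{-1/2})\le1\}.
\]

\begin{corollary}[Russell, Theorem 3.1 of \cite{Russell}]
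The triple $(\widehat\V,\cC^{\widehat\nu},e)$ is an operator system with
$\nu^e=\widehat\nu$, and $\widehat\nu_n(A,0)=\nu_n(A)$ for all
$A\in M_n(\V)_h$.
\end{corollary}

\begin{proof}
With $\pi$ as in Theorem \ref{thm:main}, define
$\widehat\pi(v,\lambda)=(\pi(v)+\lambda I)\oplus\lambda$ on $H\oplus\mathbb C$.
This map is injective and self-adjoint, and it sends $e$ to the identity. Up to
a permutation of summands,
\[
T:=\widehat\pi^{(n)}(A,X)=\big(\pi^{(n)}(A)+X\otimes I\big)\oplus X .
\]
For positive definite $X_t$, Theorem \ref{thm:main} shows that
$\nu_n(X_t^{-1/2}AX_t^{-1/2})\le1$ if and only if
$\pi^{(n)}(A)+X\otimes I\le tI$. Hence every $t$ in the set defining
$\widehat\nu_n(A,X)$ satisfies $T\le tI$, and every $t>\|T_+\|$ belongs to that
set. So $\widehat\nu_n(A,X)=\|T_+\|$. Thus $\widehat\pi$ identifies
$\widehat\V$, together with its gauge and unit, with a unital self-adjoint
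subspace of $B(H\oplus\mathbb C)$, and the assertions follow.
\end{proof}

\begin{corollary}[Choi-Effros, \cite{CE}]
Every operator system $(\mathcal S,\cC,e)$ admits a unital complete order
embedding into some $B(H)$.
\end{corollary}

\begin{proof}
The sequence $\nu^e$ is a proper matrix gauge inducing $\cC$; for (G2), use
$\alpha^*\alpha\otimes e\le\|\alpha\|^2I_k\otimes e$. It remains to see that
each map $\phi_x$ of Proposition \ref{prop:gns} is unital. Since
$\nu_1^e(e)\le1$, the operator $D=I-\phi_x(e)$ is positive. Since
$\nu^e_n(x)=1$, we have $\nu_n^e(x-I_n\otimes e)=0$. If
$\varepsilon_1,\dots,\varepsilon_n$ are the rows of $I_n$, then
\eqref{eq:vector} gives
\[
\sum_i\langle D[\varepsilon_i],[\varepsilon_i]\rangle
=1-f(I_n\otimes e)=f(x-I_n\otimes e)\le0 .
\]
The vectors $[\varepsilon_i]$ span $H_x$, so $D=0$.
\end{proof}

\begin{corollary}[Ruan, \cite{Ruan}]
Every operator space $\mathcal X$ admits a complete isometry into some $B(H)$.
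\end{corollary}

\begin{proof}
Let $\overline{\mathcal X}$ be the conjugate vector space, and regard
$\mathcal X$ as the first summand of $\V=\mathcal X\oplus\overline{\mathcal X}$,
with involution $(u,\overline w)^*=(w,\overline u)$. Each element of
$M_n(\V)_h$ equals $z+z^*$ for a unique $z\in M_n(\mathcal X)$, and
$\nu_n(z+z^*)=\|z\|_n$ defines a proper matrix gauge. For
$x\in M_n(\mathcal X)$ we have $\widetilde x=z+z^*$ with
$z=\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)$, so
$\|x\|_n^\nu=\|z\|_{2n}=\|x\|_n$. Now restrict the map of Theorem
\ref{thm:main} to $\mathcal X$.
\end{proof}

\end{document}
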